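\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ber}{\mathcal{I}}
\newcommand{\Bl}{\mathfrak{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\K}{K\"{a}hler}
\newcommand{\Sz}{Szeg\H{o}}

\newtheorem{theor}{Theorem}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{ex}{Example}
\newtheorem{remar}[theor]{Remark}

\begin{document}

\title[Szeg\H{o} kernel and exact TYZ expansions]
{Szeg\H{o} kernel, exact TYZ expansions and rigidity of quotients of bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact quotient of an irreducible bounded symmetric domain, the locally symmetric metric is isolated in its \K\ class among the metrics whose disk bundle has a \Sz\ kernel without log-term. The same holds for the Bergman kernel. This proves the local rigidity conjecture of Z. Lu and Y. Shi for these manifolds, and is the counterpart in noncompact type of the theorem of Z. Lu and G. Tian on $\CP^n$. It includes all compact ball quotients, on which exceptional eigenfunctions of the Laplacian solve the linearized problem. The main tool is an exactness theorem: along an analytic deformation of the symmetric metric, a terminating TYZ expansion is equal to the Kempf distortion function of the universal cover.
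\end{abstract}

\maketitle

\section{Introduction}

A positive Hermitian line bundle $(L,h)$ on a compact connected complex manifold $M$ of dimension $n$ determines a \K\ form $\omega=\Ric(h)=-\frac i2\partial\bar\partial\log h$ and a strictly pseudoconvex domain
$$D=\{v\in L^*\ |\ \rho(v)=1-h^*(v,v)>0\}.$$
By \cite{F, BS}, the \Sz\ kernel of $D$, taken with respect to the standard contact form of $X=\partial D$, can be written on the diagonal as
$$\mathcal S=a\rho^{-n-1}+b\log\rho,\qquad a,b\in C^\infty(\bar D).$$
The Bergman kernel has the same form, with exponent $-n-2$. For either kernel we say that the \emph{log-term vanishes} if $b$ vanishes to infinite order along $X$.

Both conditions can be read on $M$. Let $a_j(\omega)$ and $\tilde a_j(\omega)$ be the coefficients of the Tian--Yau--Zelditch (TYZ) expansions of $L^m$ and of $K_M\otimes L^m$, recalled in the next section. If the \Sz\ log-term vanishes, then $a_j=0$ for $j\geq n+1$ (Z. Lu and G. Tian \cite[Theorem 2.3]{LT}; for the converse see \cite{EXX, PS}). By a theorem of P. Ebenfelt, M. Xiao and H. Xu, the Bergman log-term vanishes exactly when $\tilde a_j=0$ for $j\geq n+2$ (see \cite[Theorem 1.1]{LS}).

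The \Sz\ log-term was shown to vanish over Hermitian symmetric spaces of compact type by M. Engli\v s and G. Zhang \cite{EZ}, and for all regular quantizations by C. Arezzo, A. Loi and F. Zuddas \cite{ALZ}. Both log-terms are now known to vanish over every compact locally homogeneous \K\ manifold (see \cite{EXX, LS}). One would like to know how far the vanishing determines the metric. Lu and Tian conjectured that on $\CP^n$ it forces the Fubini--Study metric. The local form of this problem makes sense on any manifold.

\vskip 0.3cm
\noindent
{\bf Question.} Suppose that the log-term of $h_0$ vanishes. Does every nearby $h$ with vanishing log-term come from $h_0$ by an automorphism and a constant factor?
\vskip 0.3cm

For the Bergman kernel, Z. Lu and Y. Shi conjecture that the answer is always yes \cite[Conjecture 11.1]{LS}. For the \Sz\ kernel a positive answer is known on $\CP^n$ \cite{LT} and, by A. Loi, M. Palmieri and F. Zuddas \cite{LPZ}, for \K--Einstein polarizations of Hermitian symmetric spaces of compact type. For the Bergman kernel it is known on all compact Hermitian symmetric spaces \cite{LS}. In all these cases the curvature is nonnegative, and the proofs decompose the potential under a transitive compact group. The following example shows what changes in negative curvature.

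\begin{ex}\label{exball}\rm
Let $M$ be a compact quotient of the unit ball of $\C^n$, for instance one of the fake projective planes discussed at the end of \cite{ALZ}. Its automorphism group is finite, so a positive answer means that the hyperbolic metric is isolated. However, if $\Delta u=-i(n-i)u$ for an integer $1\leq i\leq n/2$, then $u$ solves the linearizations of \emph{all} the equations $a_j=0$ and $\tilde a_j=0$, $j>n$ (see Remark \ref{remfinal}). Rigidity therefore cannot be deduced from the linearized equations alone.
\end{ex}

Throughout the paper $\Omega\subset\C^n$ is an irreducible bounded symmetric domain and $M=\Lambda\backslash\Omega$ is a compact quotient by a torsion-free lattice. We denote by $\omega_0$ the \K\ form induced by a multiple of the Bergman metric and put $\omega_\varphi=\omega_0+\frac i2\partial\bar\partial\varphi$. Our main result is the following.

\begin{theor}\label{main}
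For every $q\geq n+1$ there are an integer $q'\geq q$ and a number $\delta>0$ with the following property. If $\varphi\in C^\infty(M,\R)$, $\|\varphi\|_{C^{2q+3}}<\delta$ and
$$a_q(\omega_\varphi)=a_{q+1}(\omega_\varphi)=\dots=a_{q'}(\omega_\varphi)=0,$$
then $\varphi$ is constant. The same holds with $\tilde a_j$ in place of $a_j$.
\end{theor}

No assumption is made on the rank of $\Omega$ or on the spectrum of $M$. The cases $q=n+1$ and $q=n+2$ answer the Question.

\begin{cor}\label{cormain}
Let $(L,h_0)$ be a Hermitian line bundle on $M$ with $\Ric(h_0)=\omega_0$. If $h$ is sufficiently $C^{2n+7}$-close to $h_0$ and the log-term of its \Sz\ kernel or of its Bergman kernel vanishes, then $h$ is a constant multiple of $h_0$.
\end{cor}

Over a ball quotient the circle bundle of $h_0$ is spherical. So Question 1 of \cite{ALZ}, whether a vanishing log-term forces sphericity, has a positive answer near it.

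The vanishing of the log-term is information on an asymptotic series, and gives no control of exponentially small terms. Our second result removes those terms. By an \emph{analytic curve} we mean a family $\varphi_\e$ of smooth \K\ potentials on $M$, defined on an interval around $0$, such that $\varphi_0=0$ and $\e\mapsto\varphi_\e\in C^l(M)$ is real analytic for every $l$. We normalize $\omega_0$ as in Section \ref{secback}, and $p$ denotes the genus of $\Omega$.

\begin{theor}\label{exact}
Let $q\geq n+1$ and let $\varphi_\e$ be an analytic curve with $a_j(\omega_{\varphi_\e})=0$ for all $j\geq q$ and all $\e$. Then, for every real $s\geq 3p$, the Kempf distortion function of $(\Omega,\omega_{\varphi_\e})$ at level $s$ is equal to
$$\sum_{j<q}a_j(\omega_{\varphi_\e})\,s^{n-j}.$$
The same holds for the $\tilde a_j$ and the canonically twisted distortion function.
\end{theor}

Thus the lifted metrics have a finite expansion in the sense of \cite{LMZ}. This turns Theorem \ref{main} into a problem on the growth of holomorphic functions on $\Omega\times\bar\Omega$. In rank at least two the potential extends to $\Omega\times\bar\Omega$ with linear growth, which is too slow for a nonconstant $\Lambda$-invariant function. In rank one the second-order equation produces a nonconstant invariant function whose square is a Bloch function, and this is again impossible. The reduction to analytic curves, by elliptic theory and curve selection, is taken from \cite{LS}, as is the idea of starting from an arbitrary index $q$.

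Our results are local. We do not settle the global conjecture of Lu and Tian, or its analogue on $M$.

Section \ref{secback} collects the material on distortion functions and Toeplitz operators. Section \ref{secproofs} contains the proofs of Theorems \ref{exact} and \ref{main}.

\section{Kempf distortion function, Toeplitz operators and symmetric domains}\label{secback}

For the facts on bounded symmetric domains used here see \cite{FK}. We take $\Omega$ in its circled realization, with rank $r$, genus $p$ and Shilov boundary $S$. If $r\geq2$ we denote by $\mathsf a\geq1$ its characteristic multiplicity; then
\begin{equation}\label{genus}
p-1=\frac nr+\frac{\mathsf a}{2}(r-1).
\end{equation}
The generic norm $N(x,y)$ is a polynomial in $x$ and $\bar y$ without zeros on $\Omega\times\Omega$. One has $N(x,0)=1$ and $N(z,z)=\prod_{i=1}^r(1-t_i^2)$, where the $t_i$ are the singular values of $z$.

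Since $a_j(c\omega)=c^{-j}a_j(\omega)$, and likewise for $\tilde a_j$, we may assume that $\omega_0=-\frac i2\partial\bar\partial\log N(z,z)$. After passing to a finite cover we may also assume that $\Lambda$ lies in the simple group $G=\mathrm{Aut}_0(\Omega)$. We put $\Delta=g_0^{i\bar j}\partial_i\partial_{\bar j}$ and $dV=\omega_0^n/(\pi^nn!)$, a multiple of $N(z,z)^{-p}$ times Lebesgue measure. Calabi's diastasis is
$$\D(x,y)=\log\frac{|N(x,y)|^2}{N(x,x)N(y,y)}\geq0 .$$

For $\nu>p-1$ the space $\mathcal H_\nu$ of holomorphic functions in $L^2(N(z,z)^\nu dV)$ has reproducing kernel $\chi(\nu)N(x,y)^{-\nu}$. Here $\chi$ is a monic polynomial of degree $n$ with $\chi(p-1)=0$. For the ball, $p=n+1$ and $\chi(\nu)=(\nu-1)\cdots(\nu-n)$. A holomorphic function has a Peter--Weyl expansion $f=\sum f_{\mathbf m}$, indexed by the partitions $\mathbf m=(m_1\geq\dots\geq m_r\geq0)$. The $f_{\mathbf m}$ are homogeneous of degree $|\mathbf m|$ and orthogonal in $L^2(S)$, and
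\begin{equation}\label{FKformula}
\chi(\nu)\int_\Omega|f|^2N(z,z)^\nu dV=\sum_{\mathbf m}\frac{(n/r)_{\mathbf m}}{(\nu)_{\mathbf m}}\|f_{\mathbf m}\|^2_{L^2(S)} ,
\end{equation}
where $(\nu)_{\mathbf m}=\prod_{i=1}^r(\nu-\frac{\mathsf a}2(i-1))_{m_i}$ is a product of rising factorials.

Let $\A$ be the algebra of functions $U(x,y)$ on $\Omega\times\Omega$ which are holomorphic in $x$, antiholomorphic in $y$, invariant under the diagonal action of $\Lambda$, and bounded by $Ce^{C\D}$ for some $C$. An element of $\A$ is determined by its restriction to the diagonal, a function on $M$ which we denote by the same letter.

For $f\in L^\infty(M)$ let $T_f$ be the Toeplitz operator on $\mathcal H_\nu$ with symbol the lift of $f$. If $A$ is a norm limit of polynomials in such operators, its Berezin symbol
$$\sigma(A)(x,y)=N(x,y)^\nu\,\big(AN(\cdot,y)^{-\nu}\big)(x)$$
belongs to $\A$. Indeed the Cauchy--Schwarz inequality and the reproducing formula give
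\begin{gather}
|\sigma(A)|\leq\|A\|\,e^{\nu\D/2},\label{symbound}\\
\sigma(T_fA)(x,y)=\int_\Omega f(z)\,\sigma(A)(z,y)\,\mu_{xy}(z)\,dV(z),\label{symprod}
\end{gather}
where
$$\mu_{xy}(z)=\chi(\nu)\frac{N(x,y)^\nu N(z,z)^\nu}{N(x,z)^\nu N(z,y)^\nu}$$
is a $G$-invariant function of $(x,y,z)$. Note that $\mu_{yy}\,dV=\chi(\nu)e^{-\nu\D(\cdot,y)}dV$ is a probability measure.

The restriction of $\sigma(T_f)$ to the diagonal is the Berezin transform $\Ber_\nu f$, and $\Ber_\nu$ is self-adjoint on $L^2(M)$. By Laplace's method $\Ber_\nu\sim\sum_j\nu^{-j}Q_j$, where $Q_j$ is a differential operator with principal part $\Delta^j/j!$. On the ball, suppose that $\Delta\psi=-\lambda\psi$ with $\lambda>0$, and write $\lambda=\alpha(n-\alpha)$ with $0<\mathrm{Re}\,\alpha\leq n/2$. Then (see \cite{UU})
\begin{equation}\label{berezin}
\Ber_\nu\psi=\frac{\Gamma(\nu-\alpha)\Gamma(\nu-n+\alpha)}{\Gamma(\nu)\Gamma(\nu-n)}\,\psi .
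\end{equation}

We treat the two kernels together, setting $\tau=1$ in the \Sz\ case and $\tau=0$ in the Bergman case. Given a potential $\varphi$ and a level $s$, put
$$\nu=s+(1-\tau)p,\qquad J=\omega_\varphi^n/\omega_0^n,\qquad w=e^{-s\varphi}J^\tau,$$
and
\begin{equation}\label{defB}
B_s=\chi(\nu)\,\sigma(T_w^{-1})\in\A .
\end{equation}
Then $B_sN^{-\nu}$ is the reproducing kernel for the measure $wN(z,z)^\nu dV$. Hence $J^{\tau-1}e^{-s\varphi}B_s$ is the \emph{Kempf distortion function} of $(\Omega,\omega_\varphi)$ at level $s$, canonically twisted when $\tau=0$: it is the sum of the pointwise squared norms of an orthonormal basis of holomorphic sections.

Put $c_j(\varphi)=a_j(\omega_\varphi)$ if $\tau=1$, and $c_j(\varphi)=J\tilde a_j(\omega_\varphi)$ if $\tau=0$. The TYZ expansion says that, for every $l$ and for integers $m\to\infty$,
\begin{equation}\label{TYZ}
\Big|e^{-m\varphi}B_m-\sum_{j<l}c_j(\varphi)m^{n-j}\Big|\leq C_l\,m^{n-l}\quad\text{on }M.
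\end{equation}
The constant is uniform when $\varphi$ stays in a bounded subset of $C^\infty(M)$ and $\omega_\varphi\geq\omega_0/2$. See \cite[Theorems 4.1.1 and 6.1.1]{MM}; the passage from compact manifolds to $\Omega$ uses only the spectral gap of the Kodaira Laplacian, which is uniform here. The coefficients are the same universal polynomials in the curvature and its covariant derivatives as in the compact case \cite{Lu, MM}. In particular $c_0=J^{1-\tau}$, and $c_j(\varphi)$ is a real analytic function of the point and of the $(2j+2)$-jet of $\varphi$. For $\varphi=0$ we have $B_s=\chi(\nu)$, so $c_j(0)=0$ for $j>n$.

\begin{lem}\label{lemdiff}
Along an analytic curve, the expansion \eqref{TYZ} can be differentiated any number of times at $\e=0$. Moreover, for $j\geq1$ the linearization of $c_j$ at $\varphi=0$ is elliptic of order $2j+2$.
\end{lem}

\begin{proof}
Fix $l$ and a point of $M$, and let $R_m(\e)$ be the expression inside the absolute value in \eqref{TYZ}. The curve extends holomorphically to small complex $\e$. If $\eta$ is small and $m$ is large, then $\|w-1\|_\infty\leq1/2$ on the disk $|\e|\leq\eta/m$. So $R_m$ is holomorphic on this disk, and is $O(m^n)$ there by \eqref{symbound}. On the real diameter it is $O(m^{n-l})$. By the two-constants theorem it is $O(m^{n-\theta l})$ on the disk of half the radius, where $\theta>0$ is an absolute constant. Thus $R_m^{(k)}(0)=O(m^{n+k-\theta l})$. Since $l$ is arbitrary, the first claim follows.

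For $\varphi_\e=\e u$ the derivative of $e^{-s\varphi_\e}B_s$ at $\e=0$ is
\begin{equation}\label{linear}
\chi(\nu)\big(\Ber_\nu(su-\tau\Delta u)-su\big).
\end{equation}
The coefficient of $s^{n-j}$ in its expansion has principal part $\big(\frac1{(j+1)!}-\frac\tau{j!}\big)\Delta^{j+1}u$, and the constant is nonzero for $j\geq1$.
\end{proof}

\section{The proofs of the main results}\label{secproofs}

Along an analytic curve we write
$$\varphi_\e=\sum_{k\geq1}\e^ku_k,\qquad w=1+\sum_{k\geq1}\e^kw_k(s),\qquad B_s=\sum_{k\geq0}\e^kb_k(s).$$
Each $w_k(s)$ is a polynomial in $s$. By the Neumann series for $T_w^{-1}$, each $b_k(s)$ belongs to $\A$ and is $O(e^{\nu\D/2})$.

\begin{proof}[Proof of Theorem \ref{exact}]
Let $\mathcal L$ be the linearization of $c_q$ at $0$. The equation $c_q(\varphi_\e)=0$ expresses $\mathcal Lu_k$ as a polynomial, with real analytic coefficients, in the derivatives of $u_1,\dots,u_{k-1}$. Since $\mathcal L$ is elliptic with real analytic coefficients, all the $u_k$ are real analytic. So are the coefficients of the $w_k(s)$.

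Let $\Pi_k(s)$ be the coefficient of $\e^k$ in $e^{s\varphi_\e}\sum_{j<q}c_j(\varphi_\e)s^{n-j}$. It is a Laurent polynomial in $s$ whose coefficients are functions on $M$. By Lemma \ref{lemdiff},
\begin{equation}\label{flat}
b_k(m)-\Pi_k(m)=O(m^{-\infty})\quad\text{at every point of }M.
\end{equation}
We prove by induction on $k$ that
\begin{equation}\label{claim}
\text{the coefficients of $\Pi_k$ lie in $\A$, and $b_k(s)=\Pi_k(s)$ for all $s\geq3p$.}
\end{equation}
It suffices to prove the equality on the diagonal. Indeed the coefficients of $\Pi_k$ are then linear combinations of finitely many $b_k(s)$ with $s\in[3p,3p+1]$. They therefore lie in $\A$ and are $O(e^{(\nu_*+1)\D/2})$, where $\nu_*\geq 3p$ is the value of $\nu$ at $s=3p$.

For $k=0$ both sides are $\chi(\nu)$. Assume \eqref{claim} for all indices less than $k$, and fix $y\in\Omega$. Apply \eqref{symprod} to $T_wT_w^{-1}=1$ and take the coefficient of $\e^k$:
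$$b_k(s)(y,y)=-\chi(\nu)\sum_{i<k}\int_\Omega w_{k-i}(s)(z)\,\Pi_i(s)(z,y)\,e^{-\nu\D(z,y)}dV(z).$$
The right-hand side is a finite sum
\begin{equation}\label{laplace}
\sum_ls^l\int_\Omega g_l(z)\,e^{-s\D(z,y)}dV(z),
\end{equation}
where the $g_l$ are real analytic and independent of $s$. Since $\nu_*-(\nu_*+1)/2>p-1$, the integrals converge absolutely and are holomorphic in $s$ on an open half-plane containing $3p$.

Move $y$ to the origin by an element of $G$. The function $\D(z,0)=-\sum\log(1-t_i^2)$ is proper and real analytic, and has positive radial derivative for $z\neq0$. Its only critical point is the nondegenerate minimum at $0$. It follows that
$$V_l(t)=\int_{\{\D(\cdot,y)<t\}}g_l\,dV$$
is real analytic on $(0,\infty)$. It is also real analytic at $t=0$: by the analytic Morse lemma it is, for small $t$, the integral of an analytic function over the ball of radius $\sqrt t$ in $\R^{2n}$. Moreover $V_l$ grows at most exponentially, and the $l$-th integral in \eqref{laplace} equals $s\int_0^\infty V_l(t)e^{-st}dt$ for large $s$.

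Hence, for a large integer $l_0$ and large $s$,
$$s^{-l_0}\big(b_k(s)-\Pi_k(s)\big)(y,y)=\int_0^\infty W(t)e^{-st}dt,$$
where $W$ is a polynomial plus a linear combination of iterated primitives of the $V_l$. By Watson's lemma and \eqref{flat}, all the derivatives of $W$ vanish at $0$. As $W$ is real analytic on $[0,\infty)$, it is zero. This gives the equality for large $s$, and then for all $s\geq3p$ by analytic continuation. The induction is complete.

For fixed $s\geq3p$, both sides of
\begin{equation}\label{exactformula}
B_s=e^{s\varphi_\e}\sum_{j<q}c_j(\varphi_\e)s^{n-j}\quad\text{on }M
\end{equation}
are real analytic in $\e$, and by \eqref{claim} they have the same Taylor series at $0$. This proves \eqref{exactformula} and the theorem.
\end{proof}

The proof of Theorem \ref{main} requires three lemmas. The first uses Hankel determinants, in the classical way, to separate the exponential in \eqref{exactformula} from its polynomial factor.

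\begin{lem}\label{lemgrowth}
Under the assumptions of Theorem \ref{exact}, every $u_k$ belongs to $\A$ and satisfies $|u_k|\leq C_k(1+\D)$ on $\Omega\times\Omega$.
\end{lem}

\begin{proof}
Put $d=q-1$ and $\beta_s=s^{d-n}B_s$. By \eqref{exactformula}, on the diagonal $\beta_s=P(s)e^{s\varphi_\e}$ with $P(s)=\sum_{j\leq d}c_js^{d-j}$. For $s\in I=[3p,3p+1]$ let
$$H_s=\det(\beta_{s+i+j})_{0\leq i,j\leq d}.$$
Taking successive differences of rows and of columns turns the matrix $(P(s+i+j))$ into an anti-triangular one, with $d!\,c_0$ on the antidiagonal. So, on the diagonal,
\begin{equation}\label{hankel}
H_s=(-1)^{d(d+1)/2}(d!\,c_0)^{d+1}e^{(d+1)(s+d)\varphi_\e}.
\end{equation}

Choose $\eta>0$ such that $w$ is holomorphic in $\e$ and $\|w-1\|_\infty\leq1/2$ for complex $|\e|<2\eta$, at all levels in $[3p,3p+1+2d]$. By \eqref{defB} and \eqref{symbound}, $H_s(\e;x,y)$ is holomorphic in $(\e,x,\bar y)$ for $|\e|<2\eta$ and $x,y\in\Omega$, and
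\begin{equation}\label{Hbound}
|H_s(\e;x,y)|\leq Ce^{C\D(x,y)},\qquad H_s(0;x,y)=(-1)^{d(d+1)/2}(d!)^{d+1}.
\end{equation}
The Taylor coefficients $h_k(s)$ of $\log(H_s(\e)/H_s(0))$ at $\e=0$ lie in $\A$. By \eqref{hankel},
\begin{equation}\label{affine}
h_k(s)=h_k(3p)+(d+1)(s-3p)u_k,\qquad s\in I,
\end{equation}
on the diagonal. Taking $s=3p+1$ shows that $u_k\in\A$, and then \eqref{affine} holds on $\Omega\times\Omega$.

Now fix $(x,y)$. By \eqref{affine}, the meromorphic function $\partial_\e H_s/H_s$ of $\e$ depends affinely on $s\in I$. Its residues are integers, so they do not depend on $s$. Thus $H_{3p}$ and $H_{3p+1}$ have the same zeros with the same multiplicities, and
$$H_{3p+1}/H_{3p}=e^{\Psi},\qquad\Psi(\e)=(d+1)\sum_ku_k(x,y)\e^k,$$
with $\Psi$ holomorphic for $|\e|<2\eta$. The mean of $\log|H_s|$ over the circle $|\e|=\eta$ is at least $\log|H_s(0)|\geq0$. Together with \eqref{Hbound}, this bounds the mean of $\big|\log|H_s|\big|$, and hence that of $|\mathrm{Re}\,\Psi|$, by $C(1+\D(x,y))$. The $k$-th Fourier coefficient of $2\,\mathrm{Re}\,\Psi$ on this circle is $(d+1)\eta^ku_k(x,y)$, and the lemma follows.
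\end{proof}

When $r=1$, let $\Bl\subset\A$ be the subspace of those $U$ for which the $\omega_0$-length of $\partial_xU$ is bounded on $\Omega\times\Omega$. This says that $U(\cdot,y)$ is a Bloch function, uniformly in $y$. Integration along geodesics gives
\begin{equation}\label{lip}
|U(z,y)-U(x,y)|\leq C(1+\D(x,z)),\qquad U\in\Bl .
\end{equation}

\begin{lem}\label{lembloch}
Let $r=1$, $\nu\geq n+1$ and $f\in L^\infty(M)$. Then $F=\sigma(T_f)$ and $\sigma(T_f^2)-\frac12F^2$ belong to $\Bl$.
\end{lem}

\begin{proof}
We claim that
\begin{equation}\label{kernelest}
\sup_{x,y}\int_\Omega|\partial_x\mu_{xy}(z)|\,(1+\D(x,z))\,dV(z)<\infty .
\end{equation}
By invariance we may take $x=0$. As $N(x,y)=1-\langle x,y\rangle$,
$$|\partial_x\mu_{xy}(z)|_{x=0}=\nu\chi(\nu)\frac{(1-|z|^2)^\nu\,|z-y|}{|1-\langle z,y\rangle|^\nu}.$$
We have $|z-y|^2\leq2|1-\langle z,y\rangle|$ and $1+\D(0,z)\leq C(1-|z|^2)^{-1/4}$. So the integral is at most a constant times
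$$\int_\Omega\frac{(1-|z|^2)^{\nu-n-5/4}}{|1-\langle z,y\rangle|^{\nu-1/2}}\,dz,$$
with $dz$ Lebesgue measure. This is bounded in $y$ by the Forelli--Rudin estimate \cite[Proposition 1.4.10]{Ru}, because $\nu-n-\frac54>-1$ and $\nu-\frac12<(\nu-n-\frac54)+n+1$.

By \eqref{symprod} and \eqref{kernelest}, $F\in\Bl$. By \eqref{symprod} again,
$$\partial_x\Big(\sigma(T_f^2)-\tfrac12F^2\Big)(x,y)=\int_\Omega f(z)\big(F(z,y)-F(x,y)\big)\,\partial_x\mu_{xy}(z)\,dV(z),$$
which is bounded by \eqref{lip} and \eqref{kernelest}.
\end{proof}

The third lemma is a Liouville theorem. It is proved by letting $\nu$ decrease to $p-1$.

\begin{lem}\label{lemliouville}
A function $U\in\A$ is constant in each of the following cases:
\begin{itemize}
\item[(i)] $r\geq2$ and $|U|\leq C(1+\D)$;
\item[(ii)] $r=1$ and $U^2\in\Bl$.
\end{itemize}
\end{lem}

\begin{proof}
For $\nu>p-1$ and $V\in\A$ put
$$\|V\|_\nu^2=\int_M\int_\Omega|V(x,y)|^2\mu_{yy}(x)\,dV(x)\,dV(y).$$
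This is an integral over $\Lambda\backslash(\Omega\times\Omega)$, and the measure is symmetric in $x$ and $y$. Let $f$ be a real continuous function on $M$ and $F=\sigma(T_f)$. For fixed $y$, the function $F(\cdot,y)$ is the orthogonal projection of $f$ onto the holomorphic functions in $L^2(\mu_{yy}dV)$. In particular $\|F\|_\nu<\infty$. If $\|V\|_\nu<\infty$, then
$$\langle V,F\rangle_\nu=\int_M\int_\Omega V(x,y)f(x)\mu_{yy}(x)\,dV(x)\,dV(y)=\int_MVf\,dV .$$
In the last step we exchanged the roles of $x$ and $y$ and used the mean value property in $y$. Taking $V=U$ and $V=F$ we obtain
\begin{equation}\label{CS}
\Big|\int_MUf\,dV\Big|^2\leq\|U\|_\nu^2\int_Mf\,\Ber_\nu f\,dV .
\end{equation}

(i) Given $y=g\cdot0$, $g\in G$, let $\phi(z)=U(g\cdot z,y)$. For $\zeta\in S$ and $0\leq t<1$ we have $|\phi(t\zeta)|\leq C(1-r\log(1-t^2))$. Integrating the square over $S$ with $t=1-1/k$ gives
$$\sum_{|\mathbf m|\leq k}\|\phi_{\mathbf m}\|^2_{L^2(S)}\leq C\log^2k,\qquad k\geq2,$$
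uniformly in $y$. By \eqref{genus}, $\nu>n/r+1/2$. Since $m_1\geq|\mathbf m|/r$,
$$\frac{(n/r)_{\mathbf m}}{(\nu)_{\mathbf m}}\leq\frac{(n/r)_{m_1}}{(n/r+1/2)_{m_1}}\leq C(1+|\mathbf m|)^{-1/2}.$$
Summing \eqref{FKformula} over dyadic ranges of $|\mathbf m|$, we see that $\|U\|_\nu$ stays bounded as $\nu\downarrow p-1$.

Now let $f$ have mean zero. With a suitable Haar measure,
$$\int_Mf\,\Ber_\nu f\,dV=\int_\Omega\kappa\,\mu_{00}\,dV,\qquad\kappa(g\cdot0)=\int_{\Lambda\backslash G}f(hg\cdot0)f(h\cdot0)\,dh .$$
The matrix coefficient $\kappa$ is bounded and tends to zero at infinity, by the Howe--Moore theorem \cite{HM}. The probability measures $\mu_{00}dV$ tend to zero on compact sets as $\nu\downarrow p-1$, because $\chi(p-1)=0$. So the right-hand side of \eqref{CS} tends to zero. Thus $U$ is orthogonal on $M$ to all such $f$, and is constant.

(ii) Let $\phi(z)=U^2(g\cdot z,y)=\sum_k\phi_k(z)$, with $\phi_k$ homogeneous of degree $k$. Uniformly in $y$, we have $|\phi(0)|\leq C$ and $|\sum k\phi_k(z)|\leq C/(1-|z|)$. Integrating the square over the sphere of radius $1-1/(2l)$ gives
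$$\sum_{l\leq k<2l}\|\phi_k\|^2_{L^2(S)}\leq C,\qquad l\geq1 .$$
For $n<\nu\leq n+1$ and $k\geq1$ we have $(n)_k/(\nu)_k\leq Ck^{n-\nu}$. So \eqref{FKformula} gives $\|U^2\|_\nu^2\leq C/(\nu-n)$, and by the Cauchy--Schwarz inequality
$$\|U\|_\nu^2\leq C(\nu-n)^{-1/2}.$$
If $f$ is a nonconstant eigenfunction of $\Delta$, then $\int_Mf\,\Ber_\nu f\,dV=O(\nu-n)$ by \eqref{berezin}. Letting $\nu\downarrow n$ in \eqref{CS} gives $\int_MUf\,dV=0$. Hence $U$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: reduction to an analytic curve.}
The map $c_q:C^{2q+2,1/2}(M)\to C^{0,1/2}(M)$ is real analytic near $0$ and vanishes at $0$. Its linearization $\mathcal L$ is elliptic by Lemma \ref{lemdiff}. Let $\pi$ and $\pi'$ be the $L^2$-projections onto the finite-dimensional spaces of smooth functions $E=\ker\mathcal L$ and $E'=\ker\mathcal L^*$. The map
$$\varphi\mapsto\big(\pi\varphi,(1-\pi')c_q(\varphi)\big)\in E\times\ker\pi'$$
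is an analytic diffeomorphism near $0$. For small $e\in E$ let $\Phi(e)$ be the preimage of $(e,0)$. Every small solution of $c_q=0$ has the form $\Phi(e)$.

Since $c_q(\Phi(e))\in E'$, elliptic regularity shows that $\Phi(e)$ is smooth. It also shows that the differential of the above map at $\Phi(e)$ is invertible between all the higher H\"older spaces. By the inverse function theorem, $\Phi$ is real analytic with values in $C^l(M)$ for every $l$.

Consider the germs at $0\in E$ of the real analytic functions
$$e\mapsto\int_M\Phi(e)\,dV,\qquad e\mapsto c_j(\Phi(e))(x)\quad(j\geq q,\ x\in M).$$
The ring of such germs is Noetherian, so the ideal they generate is generated by finitely many of them. Choose $q'\geq q$ so that these involve only indices $j\leq q'$.

Suppose that no $\delta$ works for this $q'$. Adding a constant to $\varphi$ does not change the $c_j$. So there are nonzero solutions of $c_q=\dots=c_{q'}=0$ with mean zero tending to $0$, and the origin is not isolated in the zero set of the generators. The curve selection lemma gives a nonconstant real analytic arc $e(\e)$ in this set, with $e(0)=0$. Then $\varphi_\e=\Phi(e(\e))$ is a nonconstant analytic curve of potentials of mean zero, and $c_j(\varphi_\e)=0$ for \emph{all} $j\geq q$. Theorem \ref{exact} applies to it.

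Let $u=u_k$ be its first nonzero Taylor coefficient. It has mean zero, so it is not constant. We derive a contradiction.

\smallskip
\emph{Step 2: the case $r\geq2$.}
By Lemma \ref{lemgrowth} and Lemma \ref{lemliouville}(i), $u$ is constant.

\smallskip
\emph{Step 3: the case $r=1$.}
We have $w_i=0$ for $0<i<k$ and $w_k=-f$, where $f=su-\tau\Delta u$. The Neumann series gives
$$b_k(s)=\chi(\nu)\,\sigma(T_f),\qquad b_{2k}(s)=\chi(\nu)\big(\sigma(T_f^2)-\sigma(T_{w_{2k}})\big).$$
By \eqref{claim} and Lemma \ref{lembloch},
\begin{equation}\label{quadratic}
\Pi_k(s)^2-2\chi(\nu)\,\Pi_{2k}(s)\in\Bl
\end{equation}
for all $s\geq3p$. The left-hand side is a Laurent polynomial in $s$ and $\Bl$ is a vector space. So its coefficients lie in $\Bl$, and \eqref{quadratic} holds for every $s\neq0$.

Let $s_1$ be the value of $s$ at which $\nu=1$: thus $s_1=1$ if $\tau=1$, and $s_1=-n$ if $\tau=0$. As $\chi(1)=0$, we get $\Pi_k(s_1)^2\in\Bl$. By Lemma \ref{lemliouville}(ii), the function $\Pi_k(s_1)$ is constant.

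Choose a real eigenfunction $\psi$ with $\Delta\psi=-\lambda\psi$, $\lambda=\alpha(n-\alpha)>0$, and $\int_Mu\psi\,dV=1$. By \eqref{berezin} and $\chi(\nu)=\Gamma(\nu)/\Gamma(\nu-n)$,
\begin{equation}\label{multiplier}
\int_M\Pi_k(s)\,\psi\,dV=(s+\tau\lambda)\,\frac{\Gamma(\nu-\alpha)\Gamma(\nu-n+\alpha)}{\Gamma(\nu-n)^2}
\end{equation}
for $s\geq3p$, and hence as meromorphic functions of $s$. If $\alpha$ were not an integer, the right-hand side would have infinitely many poles. So $\alpha$ is an integer with $1\leq\alpha\leq n/2$, and the quotient of Gamma functions is the polynomial
\begin{equation}\label{poly}
\prod_{i=\alpha+1}^n(\nu-i)\prod_{i=n-\alpha+1}^n(\nu-i).
\end{equation}
It does not vanish at $\nu=1$. Also $s_1+\tau\lambda$ equals $1+\lambda$ or $-n$. Therefore \eqref{multiplier} is nonzero at $s=s_1$, and $\Pi_k(s_1)$ is not constant. This contradiction completes the proof.
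\end{proof}

\begin{remar}\label{remfinal}\rm
Let $\Omega$ be the ball and $\Delta u=-\alpha(n-\alpha)u$, with $\alpha$ an integer between $1$ and $n/2$. By \eqref{berezin} and \eqref{poly}, the first variation \eqref{linear} is a polynomial in $s$. So $u$ lies in the kernel of the linearization of every $c_j$, $j>n$, as stated in Example \ref{exball}. Up to the factor $4$, these eigenvalues are the numbers $n^2-(n-2\alpha)^2$, which play a distinguished role in the automorphic spectrum of congruence ball quotients \cite{BC}. Step 3 shows that every such infinitesimal deformation is obstructed at second order.

Irreducibility is used only through Lemmas \ref{lembloch} and \ref{lemliouville} and Step 3. For a product of balls these arguments do not apply as they stand, and we leave that case open.
\end{remar}

\end{document}
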